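\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{Coordination without communication at the centralized rate:\\ multi-player bandits with many arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $m$ cooperating players who face the same stochastic $K$-armed bandit, cannot communicate, and must not collide. The best published regret is $O(mK^{11/2}\sqrt{T\log T})$, whereas a controller who sees every reward achieves $O(\sqrt{mKT})$. With shared randomness, we give a strategy that has no collision with high probability and has regret $O((\log m)^{3/2}\sqrt{mKT\log T})$, plus a term independent of $K$. Once $K$ exceeds a fixed polynomial in $m$ and $\log T$, the players therefore match the controller up to logarithms, although each sees only a fraction $1/m$ of the data. We also prove a lower bound $\Omega(\sqrt{m(K-m)T\log T})$ for all $2\le m<K$ and long horizons. With many arms, this determines the minimax regret up to a factor $(\log m)^{3/2}$.
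\end{abstract}

\section{Introduction}

In the cooperative multi-player bandit problem, $m\ge2$ players share $K>m$ arms for $T\ge2$ rounds. The arms have unknown means $p\in[0,1]^K$, whose sorted values are $p_{(1)}\ge\dots\ge p_{(K)}$. In round $t$, each player $X\in[m]$ selects an arm $i_t^X$. A player who is alone on arm $i$ earns and observes a fresh Bernoulli reward of mean $p_i$. Players who select the same arm \emph{collide} and earn nothing. The players know $m,K,T$ and their own labels, and they have shared randomness. They see neither the actions nor the rewards of the others. Their regret is
\[
R_T=\sum_{t=1}^T\Big(\sum_{j=1}^m p_{(j)}-\sum_{X=1}^m p_{i_t^X}\,\one\{X\text{ is alone in round }t\}\Big).
\]

There are two conventions for what a colliding player observes. It may see the zero that it earned, which lets players signal by colliding on purpose. Or collisions may be \emph{undetectable}: the player sees an independent Bernoulli sample of mean $p_i$, and no information passes between players. We call a strategy \emph{collision-free} if, for every $p$, the probability that a collision ever occurs is at most $1/T$. The two games can be coupled to agree until the first collision. Hence they have the same collision-free strategies, and the two expected regrets of such a strategy differ by at most $m$.

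\subsection{Main result and related works}

The problem comes from cognitive radio \cite{LJP08,LZ10,AMTS11}; see \cite{BP24} for a survey. Its natural benchmark is a controller who selects all $m$ arms and sees all $m$ rewards. For $K\ge 2m$ and $T\ge K$, the controller's minimax regret is $\Theta(\sqrt{mKT})$ \cite{ABL14,LKLS18}. Much of the literature approaches this benchmark by using collisions as messages, both for stochastic rewards \cite{BP19,LM22,HCT22,PBJ23} and for adversarial ones \cite{BLPS20,Gan26}.

Bubeck and Budzinski \cite{BB20} discovered that messages are not needed for a square-root rate. They gave a collision-free strategy with regret $O(\sqrt{T\log T})$ for two players and three arms. Bubeck, Budzinski and Sellke \cite{BBS21} treated all $m$ and $K$, with regret $O(mK^{11/2}\sqrt{T\log T})$. Liu and Sellke \cite{LS22} then found the possible gap-dependent guarantees, up to factors polynomial in $K$ and $\log T$. These works leave open how the regret depends on the size of the problem, and the survey \cite{BP24} points to the factor $mK^{11/2}$ as a drawback. The controller has $m$ times more data than any one player, so one might expect the absence of communication to cost a power of $m$. We show that it does not when there are many arms.

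\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that, for all $2\le m<K$ and $T\ge2$, some collision-free strategy satisfies, for every $p\in[0,1]^K$,
\[
\E[R_T]\le C(\log m)^{3/2}\sqrt{mKT\log T}+C\,m^9(\log T)^{5/2}\sqrt T .
\]
\end{theorem}

The first term dominates when $K\ge m^{17}\log^4T$. In that range the exponents of $m$, $K$ and $T$ are all those of the controller. The strategies of \cite{BB20,BBS21} have every player estimate the whole instance. In ours, most players study only a small random part of it in detail, and the exploration is shared although its results are never exchanged.

Several ingredients are borrowed. Random decision boundaries and padded transitions come from \cite{BB20}, and the rule that makes consecutive assignments compatible comes from \cite{BBS21}. Making independent samples yield identical outputs is the theme of replicable learning \cite{ILPS22}. We use successive elimination \cite{EMM06}, exponential perturbations \cite{KV05}, and reserved safe arms as in \cite{BLPS20}. Our allocation tree is inspired by sampling-based selection \cite{FR75}, dyadic matching \cite{AKT84}, and local computation algorithms \cite{RTVX11}.

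\subsection{The price of not communicating}

It was argued in \cite{BB20} that the factor $\sqrt{\log T}$ should be necessary, on the basis of a lower bound for two players, three arms and full information. Our second result shows that, without communication, this factor multiplies the whole dependence on $m$ and $K$.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ with the following property. Let $2\le m<K$ and $T\ge K^{10}$. For every strategy in the game with undetectable collisions, some $p$ satisfies
\[
\E[R_T]\ge c\sqrt{m(K-m)\,T\log T}.
\]
Up to an additive $m$, the same bound holds for collision-free strategies under either convention.
\end{theorem}

\begin{corollary}
If $m^{17}\log^4T\le K\le T^{1/10}$, the minimax regret with undetectable collisions lies between $c\sqrt{mKT\log T}$ and $C(\log m)^{3/2}\sqrt{mKT\log T}$.
\end{corollary}

Theorem~\ref{thm:lower} also shows that communication can be worth a power of $m$ when arms are scarce. For $K=m+1$ it gives $\Omega(\sqrt{mT\log T})$, while a controller achieves $O(\sqrt{T\log K})$, since its problem is the loopless clique of \cite{ACDK15}.

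We do not determine the minimax regret when $K$ is below a polynomial in $m$ and $\log T$. There we only improve the polynomial factor of \cite{BBS21} (Remark~\ref{rem:slow}). We have not optimized the exponents $9$, $17$ and $10$ above.

\subsection{A toy problem}

Most of the gain in $m$ appears in an easier game, in which each player has a private \emph{parking arm} that is nearly as good as any other arm. An undecided player can then wait cheaply and safely. After an informal discussion in Section~\ref{sec:warmup} and some tools in Section~\ref{sec:search}, we solve this game in Section~\ref{sec:toy}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}: a slower strategy either produces parking arms, or finds that so few arms matter that it can finish the game by itself. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Difficulties of sharing the exploration}\label{sec:warmup}

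This section is heuristic and ignores logarithms. Nothing in it is used in the proofs.

\subsection{Split then exploit}

Suppose that $m$ arms are better than all the others by $\Delta$. Ruling out an arm costs a player about $1/\Delta$. If every player examines every arm, the regret is $mK/\Delta$, which is $m\sqrt{KT}$ for the worst $\Delta$. Instead, split the players and the arms at random into groups of $g$ players and $gK/m$ arms. Exploration now costs $gK/\Delta$. However, a group contains $g\pm\sqrt g$ good arms, so about $m/\sqrt g$ players find none and lose $\Delta$ in every round. No choice of $g$ gives $\sqrt{mKT}$ for all $\Delta$.

\subsection{The root of the problem}

Only those $m/\sqrt g$ players need to look beyond their group. A player who studies $gK/m$ arms has worst-case regret $\sqrt{gKT/m}$, and
\[
\frac m{\sqrt g}\cdot\sqrt{\frac{gKT}m}=\sqrt{mKT}
\]
for every $g$. This suggests nested groups of all dyadic sizes, with about $m/\sqrt g$ players working at size $g$ and taking the good arms left over by the smaller groups.

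Three obstacles remain. To know which arms are left over, a player must sample arms that others are using. Players with different data must break near-ties in the same way. Finally, the first two problems are only cheap to solve if the players have somewhere good to wait, and they must agree on such places beforehand.

\section{Searching for a pivot}\label{sec:search}

From now on $C$ and $c$ denote positive universal constants that may change from line to line, and collisions are undetectable. Set
\[
L=\log T,\qquad \bar K=K+m^2,\qquad \eps=\sqrt{\frac{\bar KL}{mT}},\qquad
\Gamma=(\log m)^{3/2}\sqrt{mKTL}+m^9L^{5/2}\sqrt T .
\]
Note that $mT\eps=\bar KL/\eps=\sqrt{m\bar KTL}\le C\Gamma$. If $T<4$ or $\eps>1$, staying on $m$ fixed distinct arms proves Theorem~\ref{thm:upper}. So in Sections~\ref{sec:search}--\ref{sec:upper} we assume $T\ge4$ and $\eps\le1$. This gives $m\le T$, $K\le T^2$ and $\log(2K)\le3L$.

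Every player keeps two tables, each with one column per arm. Before a pull, it decides whether to record the observation in one of the tables or to discard it. We may draw the tables in advance, independently of the shared randomness. Entries of index larger than $T$ are never observed, and we set them equal to the mean of their arm. Let $w_n=\sqrt{3L/n}$. Let $\Omega$ be the event that, in every column of every table and for every $n$, the average of the first $n$ entries is within $w_n$ of the mean. Hoeffding's inequality gives $\P(\Omega^c)\le4mKT\cdot T^{-6}\le1/T$, so $\Omega^c$ contributes at most $m$ to the expected regret.

Until Section~\ref{sec:lower} we fix tables in $\Omega$, and expectations refer to the shared randomness. A player who meets an undefined instruction plays arbitrarily; on $\Omega$ this almost surely does not happen.

\subsection{Rules and pivots}

A \emph{rule} on $G\subseteq[K]$ is a nonempty family $\cF$ of nonempty subsets of $G$ that is closed under taking supersets and contains all subsets of size at least $m$. For $z\in[-\infty,\infty]^G$, put
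\[
v(z)=\max_{F\in\cF}\ \min_{i\in F}z_i .
\]
Suppose that the $z_i$ are finite and distinct. List the arms in decreasing order of $z$, and stop when the listed arms form a member of $\cF$. The last listed arm $a$ is the \emph{pivot}, and $z_a=v(z)$. We write $g_i=|z_i-v(z)|$. At most $m$ arms satisfy $z_i\ge v(z)$. The function $v$ is $1$-Lipschitz for the sup norm. It is unchanged when a coordinate above $v(z)$ is raised or a coordinate below $v(z)$ is lowered.

Given a rule and known \emph{offsets} $\beta\in[0,7]^G$, a player finds the pivot of $z=p+\beta$ by the following \emph{search}, run on one of its tables. All arms of $G$ start active. In pass $n=1,2,\dots$, the player obtains the $n$-th entry of each active arm $i$, and lets $\hat z_i$ be $\beta_i$ plus the average of the first $n$ entries. It sets $\hat z_i=+\infty$ for arms already marked high and $\hat z_i=-\infty$ for arms already marked low. An active arm is then marked high if $\hat z_i>v(\hat z)+4w_n$, and low if $\hat z_i<v(\hat z)-4w_n$. Marked arms become inactive. The search stops when one active arm remains.

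\begin{lemma}\label{lem:search}
If the $z_i$ are distinct, the remaining arm is the pivot $a$, and the arms marked high are those above it. Each arm $i\ne a$ takes part in $n_i$ passes, where
\[
12L/g_i^2<n_i\le1+108L/g_i^2\le CL/g_i^2 .
\]
The numbers of entries used by two players running the same search differ by a factor of at most $10$.
\end{lemma}

\begin{proof}
Suppose that all marks made before pass $n$ are correct. Then $|v(\hat z)-v(z)|\le w_n$, so $\hat z_i-v(\hat z)$ is within $2w_n$ of $z_i-v(z)$ for each active $i$. A mark made in pass $n$ is therefore correct and requires $g_i>2w_n$. In particular the pivot is never marked. Conversely, $g_i>6w_n$ forces a mark. Together with $g_i\le8$, this gives the bounds on $n_i$. For two players they imply $n_i^X\le1+9n_i^Y\le10n_i^Y$. The pivot takes part in $\max_{i\neq a}n_i$ passes, so the totals compare in the same way.
\end{proof}

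\subsection{Random offsets}

A \emph{noise of size $\delta$} is a vector $\sigma\xi\in[0,\delta]^K$, where $\sigma=\delta/\log(2K)$ and $\xi_1,\dots,\xi_K$ are independent standard exponential variables conditioned on $\max_i\xi_i\le\log(2K)$. Adding a noise makes the coordinates distinct almost surely. It also keeps most arms away from the pivot, however many of the means are tied.

\begin{lemma}\label{lem:noise}
Fix a rule and a vector $y$, and let $z$ be $y$ plus a noise of size $\delta$. For every $u>0$,
\[
\E\sum_{i\ne a:\ g_i\le\sigma}\min\Big(T,\frac u{g_i^2}\Big)\le\frac{16m\sqrt{uT}}\sigma,
\qquad\qquad
\E\sum_{i:\ g_i>\sigma}\frac1{g_i^2}\le\frac{C\bar K}{\delta^2}.
\]
\end{lemma}

\begin{proof}
We first show that for $x>0$,
\begin{equation}\label{eq:count}
\E\,\#\{i\ne a:\ g_i\le x\}\le4m(e^{x/\sigma}-1).
\end{equation}
The conditioning event has probability at least $1/2$, so it suffices to prove \eqref{eq:count} without conditioning and with $2m$ in place of $4m$.

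Let $v_i^-\le v_i^+$ be the values of $v$ when $z_i$ is replaced by $-\infty$ and by $+\infty$. They are independent of $z_i$, and $v(z)$ is the median of $v_i^-$, $z_i$ and $v_i^+$. Thus $i\ne a$ and $g_i\le x$ imply $z_i\in[v_i^--x,v_i^-)$ or $z_i\in(v_i^+,v_i^++x]$. For every real $s$ we have $\P(z_i\ge s-x)\le e^{x/\sigma}\P(z_i\ge s)$. So the two events have probabilities at most $(e^{x/\sigma}-1)\P(z_i\ge v_i^-)$ and $(e^{x/\sigma}-1)\P(z_i\ge v_i^++x)$. Both are at most $(e^{x/\sigma}-1)\P(z_i\ge v(z))$. Since $\sum_i\P(z_i\ge v(z))\le m$, this proves \eqref{eq:count}.

For $x\le\sigma$, the right side of \eqref{eq:count} is at most $8mx/\sigma$. The first expectation in the lemma is therefore at most $\int_0^T8m\sqrt{u/s}\,\sigma^{-1}\,ds=16m\sqrt{uT}/\sigma$. In the second, the arms with $g_i>\delta/4$ contribute at most $16K/\delta^2$. By \eqref{eq:count}, the others contribute at most $4m(2K)^{1/4}\log^2(2K)/\delta^2\le Cm\sqrt K/\delta^2\le C\bar K/\delta^2$.
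\end{proof}

\section{Toy model upper bound}\label{sec:toy}

The toy model has $r\le m$ players and lasts at most $T$ rounds. There is a known set $V$ of arms, and each player $X$ has its own known parking arm $o_X\notin V$. For some real $\theta$ and some $\delta$ with $\eps\le\delta\le14000\,m^4\eps$, we assume
\[
p_i\le\theta+\delta\quad(i\in V),\qquad\qquad |p_{o_X}-\theta|\le\delta\quad\text{for all }X .
\]
Each player is asleep on its parking arm for some initial number of rounds, fixed in advance and unknown to the others. Let $W$ be the sum of these numbers.

\begin{proposition}\label{prop:toy}
There is a strategy, using only the second tables, that has no collision and satisfies the following. For every set $B$ of $r$ arms with means at most $\theta+\delta$,
\[
\E\sum_t\Big(\sum_{i\in B}p_i-\sum_Xp_{i_t^X}\Big)\le C\Gamma+3\delta W+2m\delta T\,\one\{B\not\subseteq V\}.
\]
\end{proposition}

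\subsection{A random tree}

Let $\lambda=\sqrt{10\log m}$ and $\nu_d=r2^{-d}$. Let $D$ be the largest $d\ge0$ with $\nu_d\ge\lambda^2$, or $D=0$ if there is none. Put
\[
q_0=r,\qquad q_d=\lfloor\nu_d-\lambda\sqrt{\nu_d}\rfloor\quad(1\le d\le D),\qquad q_{D+1}=0 .
\]
We claim that
\begin{equation}\label{eq:seats}
0\le q_d-2q_{d+1}\le2\lambda\sqrt{\nu_d}\qquad(0\le d\le D).
\end{equation}
For $d<D$, the integer $2q_{d+1}$ lies between $\nu_d-\lambda\sqrt{2\nu_d}-2$ and $\nu_d-\lambda\sqrt{2\nu_d}$, and $\lambda\sqrt{\nu_d}\ge\lambda^2\ge4$. For $d=D$, we have $0\le q_D\le\nu_D<2\lambda^2$. The claim follows in both cases.

Take the complete binary tree of depth $D$, and seat $q_d-2q_{d+1}$ players at each node of depth $d$, in a fixed order. A subtree rooted at depth $d$ then seats $q_d$ players. Using the shared randomness, place each arm of $V$ at an independent uniform leaf. Let $G_X$ be the set of arms in the subtree rooted at the node of $X$. Independently, draw one shared noise of size $\eps$, and let $z$ be $p$ plus this noise.

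We define an ideal allocation. The arms of $V$ enter in decreasing order of $z$. Each arm climbs from its leaf towards the root and \emph{serves} the first unserved player it meets, if there is one.

If only a set $F\subseteq V$ enters, the set of served players does not depend on the order of entry. Indeed, the number of arms that leave a node upwards is the positive part of the number that reach it minus its number of seats. The same recursion shows that whether $F$ serves $X$ depends only on $F\cap G_X$, and is monotone in $F$. Define
\[
\cF_X=\{F\subseteq G_X\cup\{o_X\}:\ o_X\in F\text{ or }F\text{ serves }X\}.
\]
This is a rule: if $F\subseteq G_X$ does not serve $X$, then all its arms serve other players, so $|F|<m$. Its pivot $a_X$ is the better, in terms of $z$, of $o_X$ and the arm serving $X$ (if any). \emph{The pivots of different players are therefore distinct.} Their values $v_X=z_{a_X}$ satisfy
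\begin{equation}\label{eq:vX}
\theta-\delta\le v_X\le\theta+2\delta,\qquad\text{and hence}\qquad v_X-p_{o_X}\le3\delta .
\end{equation}

\begin{lemma}\label{lem:tree}
We have $\E\sum_X\sqrt{|G_X|+1}\le C(\log m)^{3/2}\sqrt{mK}$. Moreover, if $B\subseteq V$ and $|B|=r$, then $\sum_Xv_X\ge\sum_{i\in B}p_i$ with probability at least $1-m^{-4}$.
\end{lemma}

\begin{proof}
A player at depth $d$ has $\E|G_X|\le K2^{-d}$. By \eqref{eq:seats} and Jensen's inequality, depth $d$ contributes at most $2^d\cdot2\lambda\sqrt{r2^{-d}}\cdot\sqrt{K2^{-d}}=2\lambda\sqrt{rK}$ to $\E\sum_X\sqrt{|G_X|}$. Since $D\le\log_2m$, the first claim follows.

Condition on $z$, and consider the $r$ arms of $V$ with the largest $z_i$. The number of them below a given node of depth $d\ge1$ is binomial with mean $\nu_d$. By Chernoff's bound, it is less than $q_d$ with probability at most $e^{-\lambda^2/2}=m^{-5}$. There are at most $2r/\lambda^2\le m$ non-root nodes. So with probability at least $1-m^{-4}$, every subtree holds at least as many of these arms as it seats players. By induction from the leaves, these $r$ arms then serve all $r$ players. Thus $\sum_Xv_X\ge\sum_{i\in B}z_i\ge\sum_{i\in B}p_i$.
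\end{proof}

\subsection{Lending arms}

In every round, the shared randomness \emph{lends} each arm of $V$ to at most one player. Each given player receives it with probability $m^{-5}$, independently over arms and rounds. A player who is awake behaves as follows.
\begin{itemize}
\item It runs the search for the pivot of $\cF_X$, collecting the entries of each pass in any order. If an arm still needed in the current pass is lent to it or is $o_X$, it plays one such arm and records the result. Otherwise it plays $o_X$, and we call the round \emph{idle}.
\item After the search it plays $a_X$, except that it plays $o_X$ whenever $a_X$ is lent to another player.
\end{itemize}
A lent arm can be played only by its borrower. Any other arm of $V$ can be played only by the player whose pivot it is, and $o_X$ only by $X$. So there is no collision.

\subsection{Regret analysis}

\begin{proof}[Proof of Proposition~\ref{prop:toy}]
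Write the regret of round $t$ as
\[
\Big(\sum_{i\in B}p_i-\sum_Xv_X\Big)+\sum_X\big(v_X-p_{i_t^X}\big).
\]
The first bracket is at most $2m\delta$ by \eqref{eq:vX}. By Lemma~\ref{lem:tree}, its expected total is at most $2m\delta T(m^{-4}+\one\{B\not\subseteq V\})$, and $m\delta Tm^{-4}\le CmT\eps$. For the second sum, we sort the rounds of each player $X$ into four kinds.

\emph{Sleeping rounds} cost at most $3\delta$ each by \eqref{eq:vX}, hence $3\delta W$ in total.

\emph{Recording rounds.} Playing arm $i$ costs $v_X-p_i\le g_i+\eps$. If arm $i$ is recorded $n_i'$ times, Lemma~\ref{lem:search} gives $n_i'g_i\le C\sqrt{Ln_i'}$. Since $\sum_in_i'\le T$, these rounds cost $X$ at most $C\sqrt{(|G_X|+1)LT}+\eps T$. By Lemma~\ref{lem:tree}, the expected sum over $X$ is at most $C\Gamma$.

\emph{Rounds after the search.} Playing $a_X$ costs at most $\eps$. The player steps aside with probability at most $m^{-4}$, and then pays at most $3\delta$. The expected total over all players is at most $CmT\eps$.

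\emph{Idle rounds.} Given the tree and the noise, the active sets of all passes are determined. When $n$ arms are still needed in a pass, the expected number of idle rounds before the next record is at most $1/(e^{n/m^5}-1)$. Summing over $n\ge1$, a pass has at most $Cm^5\log m\le Cm^6$ idle rounds in expectation. There are at most $CL/\gamma^2$ passes, where $\gamma=\min_{i\ne a_X}g_i$. With $\sigma=\eps/\log(2K)$ and $u=Cm^6L$, Lemma~\ref{lem:noise} bounds the expected number of idle rounds of $X$ by
\[
\E\min\Big(T,\frac u{\gamma^2}\Big)\le\frac{16m\sqrt{uT}}\sigma+\min\Big(T,\frac u{\sigma^2}\Big)\le\frac{Cm^4L^{3/2}\sqrt T}\eps .
\]
Each costs at most $3\delta\le Cm^4\eps$. The total over all players is at most $Cm^9L^{3/2}\sqrt T\le C\Gamma$.
\end{proof}

\section{Bandit upper bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. Let $\tau=p_{(m)}$, and fix a set $\mathrm{Top}$ of $m$ best arms.

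Short horizons reduce at once to the toy model. If $m^4\eps>1$, choose $m$ distinct parking arms uniformly at random, and let $V$ be the remaining arms. Apply Proposition~\ref{prop:toy} with $\theta=0$, $\delta=1$, $W=0$ and $B=\mathrm{Top}$. We have $\P(B\not\subseteq V)\le m^2/K$ and $T<m^7\bar KL\le2m^7K^2L$. So the last term of the proposition contributes at most $2m^3T/K\le Cm^{13/2}\sqrt{TL}\le C\Gamma$.

Assume from now on that $m^4\eps\le1$. Put $b=m^3$, and note that $b\le T$.

\subsection{A sequence of assignments}

Let $\delta_k=2000^{-k}$, and let $s\ge0$ be the largest integer with $\delta_s\ge m^4\eps$. We define sets $M_k$ of $m$ arms, each with a distinguished element $a_k$. They depend only on $p$ and the shared randomness.

Start with $M_0=[m]$ and $a_0=m$. For $k\ge1$, let $\beta^k$ be a fresh noise of size $\delta_k$. At the single stage $k=s+1$ we add two bonuses to $\beta^k$. Arm $a_s$ receives $3\delta_s$. Each arm of a random pool $P$ receives $6\delta_s$, where $P$ contains each arm outside $M_s$ independently with probability $m^{-5}$.

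Let $M_k$ consist of the $m$ arms with the largest values of $p+\beta^k$, and let $a_k$ be the lowest of them. Thus $a_k$ is the pivot of the rule $\{F\subseteq[K]:|F|\ge m\}$, and a search finds both $a_k$ and $M_k$.

The offsets lie in $[0,\bar\delta_k]$, where $\bar\delta_{s+1}=7\delta_s$ and $\bar\delta_k=\delta_k$ otherwise. The pivot's value is therefore in $[\tau,\tau+\bar\delta_k]$, and
\begin{equation}\label{eq:range}
p_i\ge\tau-\bar\delta_k\quad(i\in M_k),\qquad\qquad p_i\le\tau+\bar\delta_k\quad(i\notin M_k\setminus\{a_k\}).
\end{equation}
This also holds for $k=0$.

Next we label $M_k$ by a bijection $\mu_k:[m]\to M_k$, and call the labels \emph{roles}. Let $\mu_0$ be the identity. Arms of $M_k\cap M_{k+1}$ keep their roles, and the new arms take the vacant roles in increasing order. Then
\begin{equation}\label{eq:compatible}
\mu_k(j)\ne\mu_{k+1}(j')\qquad\text{whenever }j\ne j'.
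\end{equation}

The bonuses test whether parking arms are available. We call the game \emph{crowded} if $a_s\notin M_{s+1}$, and \emph{sparse} otherwise. Let $\cN=\{i:p_i\ge\tau-\delta_s\}$.

\begin{lemma}\label{lem:switch}
In a crowded game, the set $A=M_{s+1}\setminus P$ is contained in $\mathrm{Top}$. All arms outside $A$ have mean at most $\tau+7\delta_s$, and the arms of $M_{s+1}\cap P$ have mean at least $\tau-7\delta_s$. Moreover, $|\cN|\cdot\P(\text{the game is sparse})\le Cm^6$.
\end{lemma}

\begin{proof}
Let $z=p+\beta^{s+1}$. By \eqref{eq:range} at stage $s$, we have $\tau+2\delta_s\le z_{a_s}<\tau+5\delta_s$. In a crowded game, an arm $i\in A$ has no bonus and satisfies $z_i>z_{a_s}$. Hence $p_i>\tau+2\delta_s-\delta_{s+1}>\tau$. The bounds on the other arms follow from \eqref{eq:range}, applied at stage $s+1$ and, for the upper bound on arms of $P$, at stage $s$.

Every $i\in P\cap\cN$ has $z_i\ge\tau+5\delta_s>z_{a_s}$. So a sparse game has $|P\cap\cN|<m$. Given $M_s$, this count is binomial with at least $|\cN|-m$ trials. If $|\cN|\ge4m^6$, its mean is at least $|\cN|/(2m^5)\ge2m$, and Chebyshev's inequality bounds the probability by $8m^5/|\cN|$. Otherwise the claim is trivial.
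\end{proof}

\subsection{The strategy and the no collision property}

Divide time into \emph{blocks} of $b$ rounds, and let \emph{epoch} $e\ge1$ consist of $10^e$ consecutive blocks. The first $m$ rounds of a block are \emph{rotation rounds}. In the $j$-th of them, player $X$ has role $X+j$ modulo $m$. The other rounds are \emph{main rounds}, in which $X$ has role $X$. A player \emph{at stage $k$} plays the arm that $\mu_k$ gives to its role, except as described below.

Let $Q_k^X$ be the number of entries of its first table that $X$ uses in the search for $(M_k,a_k)$. Define
\[
c_0^X=-2,\qquad\qquad c_k^X=\min\{e\ge c_{k-1}^X+3:\ 10^e\ge Q_k^X\}.
\]
Player $X$ is at stage $k$ during epochs $c_k^X+2,\dots,c_{k+1}^X+1$. It starts the search for $(M_{k+1},a_{k+1})$ in epoch $c_k^X+3$, and obtains one entry per block, as follows.
\begin{itemize}
\item If the entry is already in its table from an earlier search, it reuses it.
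\item Otherwise, if the required arm is in $M_k$, it records its observation in the rotation round in which it holds that arm.
\item Otherwise it \emph{deviates}: in the rotation round in which it would play $a_k$, it plays the required arm instead and records the result.
\end{itemize}
At the end of an epoch $e\ge c_k^X+3$, the player knows whether $Q_{k+1}^X\le10^e$. So it can follow this schedule, and its search is over by the end of epoch $c_{k+1}^X$.

\paragraph{The switch.} In a sparse game this is the whole strategy. In a crowded game we change the main rounds only, from stage $s+1$ onwards. A player with $\mu_{s+1}(X)\in A$ plays this arm in all remaining main rounds. The other players take $o_X=\mu_{s+1}(X)$ as their parking arms and play the toy model on $V=[K]\setminus M_{s+1}$, with fresh shared randomness. Player $X$ wakes up in epoch $c_{s+1}^X+3$. The rotation rounds continue through all later stages as before.

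\begin{lemma}\label{lem:nocollision}
The stages of any two players differ by at most one, and there is no collision.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:search}, $Q_k^X$ and $Q_k^Y$ differ by a factor of at most $10$. By induction, $|c_k^X-c_k^Y|\le1$ for all $k$. Each stage after stage $0$ lasts at least three epochs, so the stages differ by at most one. Distinct players have distinct roles, so \eqref{eq:compatible} excludes collisions in the absence of deviations and of the toy strategy.

If $X$ deviates at stage $k$ in epoch $e$, then $c_k^X+3\le e\le c_{k+1}^X$. Hence $c_k^Y+2\le e\le c_{k+1}^Y+1$ for every $Y$, and all players are at stage $k$. Only the holder of $a_k$ may deviate, and it goes to an arm outside $M_k$. So it does not collide.

Likewise, when a player wakes up in the toy model, all players have reached stage $s+1$. From then on, each main round is played on $A$ and according to the toy strategy, which avoids $A$. Proposition~\ref{prop:toy} applies by Lemma~\ref{lem:switch}, with $\theta=\tau$ and $\delta=7\delta_s$, and it excludes collisions.
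\end{proof}

\subsection{The cost of the stages}

For $k\ge1$, let \emph{period $k$} be the set of epochs in which the least advanced player is at stage $k-1$. It ends with epoch $\max_Xc_k^X+1$. Since $c_k^X\ge3k-2$, only periods $k\le J:=\lceil L\rceil+2$ meet the game. Also $s+1\le J$, because $\delta_s\ge\eps\ge T^{-1/2}$.

Let $T_k$ be the smaller of $2T$ and the number of rounds up to the end of epoch $\max_Xc_k^X+2$. Then period $k$ contains at most $T_k$ rounds of the game, of which at most $(m/b)T_k$ are rotation rounds. Put
\[
Q_j=\max_XQ_j^X,\qquad\qquad Z_j=\delta_j\min(T,bQ_j).
\]
The definition of $c_k^X$ gives $10^{c_k^X}\le10\max_{1\le j\le k}1000^{k-j}Q_j$. Since $\delta_k=2000^{j-k}\delta_j$, we get $\delta_kT_k\le C\sum_{j\le k}2^{j-k}Z_j$. Therefore
\begin{equation}\label{eq:delay}
\sum_{k\le n}\delta_kT_k\le C\sum_{j\le n}Z_j\qquad\text{for every }n .
\end{equation}
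In words, a long search delays all later stages, but their cost per round falls faster than the delay grows.

\begin{lemma}\label{lem:Z}
With $\Lambda=m\sqrt{bT}\,L^{5/2}$, we have
\begin{align}
\E\sum_{j\le J}Z_j&\le C\big(\sqrt{b\bar KLT}+\Lambda\big),\label{eq:Z1}\\
\E\sum_{j\le s+1}Z_j&\le C\big(b\bar KL/\delta_s+\Lambda\big),\label{eq:Z2}\\
\E\Big[\one\{\text{sparse}\}\sum_{j\le J}Z_j\Big]&\le C\big(b\bar KL/\delta_s+m^2\Lambda\big).\label{eq:Z3}
\end{align}
\end{lemma}

\begin{proof}
Consider stage $j$, with its gaps $g_i$ and $\sigma_j=\delta_j/\log(2K)$. Lemma~\ref{lem:search} gives $Q_j\le CL\sum_{i\ne a_j}g_i^{-2}$. With $H_j=\sum_{i:g_i>\sigma_j}g_i^{-2}$, it follows that
\[
Z_j\le\delta_j\sum_{i\ne a_j:\ g_i\le\sigma_j}\min\Big(T,\frac{CbL}{g_i^2}\Big)+\delta_j\min(T,CbLH_j).
\]
Apply Lemma~\ref{lem:noise}, conditionally on the bonuses when $j=s+1$. The first term has expectation at most $Cm\sqrt{bT}L^{3/2}$, so these terms contribute at most $C\Lambda$ over all $j\le J$. The second has expectation at most $\min(\delta_jT,Cb\bar KL/\delta_j)$. Summing geometric series gives \eqref{eq:Z1} and \eqref{eq:Z2}.

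For $j\ge s+2$, an arm outside $\cN$ has $g_i\ge\delta_s-\delta_j\ge\delta_s/2$. So, deterministically, $H_j\le4K/\delta_s^2+|\cN|/\sigma_j^2$. The second terms for $j\ge s+2$ therefore sum to at most
\[
CbKL/\delta_s+C\sqrt{b|\cN|T}\,L^{3/2}.
\]
By Lemma~\ref{lem:switch}, $\sqrt{|\cN|}\,\P(\text{sparse})\le Cm^3$. Together with \eqref{eq:Z2}, this gives \eqref{eq:Z3}.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:upper}}

A round in which a set $S$ of $m$ distinct arms is played has regret
\[
\sum_{i\notin S}(p_i-\tau)^++\sum_{i\in S}(\tau-p_i)^+ .
\]
Consider a round of period $k$ that the switch does not affect. Let $\eta=\max(\bar\delta_{k-1},\bar\delta_k)\le C\delta_k$. By \eqref{eq:range}, an arm with $p_i>\tau+\eta$ belongs to both $M_{k-1}\setminus\{a_{k-1}\}$ and $M_k$. It has the same role at both stages, so it is played. Fewer than $m$ arms have mean above $\tau$, and every arm played without a deviation has mean at least $\tau-\eta$. Hence the regret of the round is at most $Cm\delta_k$, plus the cost $\tau-p_i$ of a possible deviation to an arm $i$ with $\tau-p_i>2\bar\delta_k$. We call such a deviation \emph{costly}.

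\emph{Costly deviations.} For such an arm, the search for stage $k$ has $g_i\ge(\tau-p_i)/2$. So the requested entry has index at most $CL/(\tau-p_i)^2$. Entries are never drawn twice. If a player makes $n_i'$ costly deviations to arm $i$ in the whole game, they therefore cost at most $C\sqrt{Ln_i'}$. As $\sum_in_i'\le2T/b$, the total over arms and players is at most $Cm\sqrt{KLT/b}\le C\Gamma$.

\emph{Rotation rounds.} By \eqref{eq:delay} and \eqref{eq:Z1}, their remaining expected regret is at most
\[
\frac{Cm^2}b\big(\sqrt{b\bar KLT}+\Lambda\big)\le C\big(\sqrt{m\bar KLT}+\Lambda\big)\le C\Gamma .
\]

\emph{Main rounds that the switch does not affect.} These are all main rounds of a sparse game, and those of periods $1,\dots,s+1$ of a crowded game. By \eqref{eq:delay}, \eqref{eq:Z2} and \eqref{eq:Z3}, their expected regret is at most
\[
Cm\big(b\bar KL/\delta_s+m^2\Lambda\big)\le C\bar KL/\eps+Cm^{11/2}L^{5/2}\sqrt T\le C\Gamma .
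\]

\emph{Main rounds after period $s+1$ of a crowded game.} Condition on the offsets of all stages, which also fixes the waking times. Apply Proposition~\ref{prop:toy} with $\delta=7\delta_s$ and $B=\mathrm{Top}\setminus A$. Since $A\subseteq\mathrm{Top}$, the proposition bounds exactly the regret of these rounds. All players are awake after epoch $\max_Xc_{s+1}^X+2$, so $W\le mT_{s+1}$. Thus $3\delta W\le Cm\delta_{s+1}T_{s+1}$, whose expectation is at most $C\Gamma$ by \eqref{eq:delay} and \eqref{eq:Z2}. Finally, $B\subseteq V$ unless $P$ meets $\mathrm{Top}$, which has probability at most $m^{-4}$. So the last term of the proposition contributes at most $Cm\delta_sTm^{-4}\le CmT\eps\le C\Gamma$.

Adding the four bounds gives $\E[R_T]\le C\Gamma$ on $\Omega$. By Lemma~\ref{lem:nocollision} there is no collision on $\Omega$, and $\P(\Omega^c)\le1/T$. This proves Theorem~\ref{thm:upper}.\qed

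\begin{remark}\label{rem:slow}
One may drop the bonuses and the switch and take $b=m$, so that all rounds are rotation rounds. The assumption $m^4\eps\le1$ is then not needed. The bounds \eqref{eq:delay} and \eqref{eq:Z1}, with the bound on costly deviations, give a collision-free strategy with regret $O(m^{3/2}\sqrt{KT\log T}+m^{5/2}(\log T)^{5/2}\sqrt T)$. This improves the polynomial factor of \cite{BBS21} for every $K>m$, at the price of a larger power of $\log T$.
\end{remark}

\section{Lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} for undetectable collisions; its last sentence then follows from the coupling in the introduction. As in \cite{BB20}, a change of measure turns a disagreement between nearby instances into a collision. The difference is that our two instances are independent, and we compare both with their union or intersection.

\subsection{The hard instance}

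Let
\[
k=\min(m,K-m),\qquad\qquad\Delta=\frac1{250}\sqrt{\frac{KL}{kT}}\le\frac14 .
\]
For $S\subseteq[K]$, let $p^S_i=\frac12+\Delta\one\{i\in S\}$, and write $\P_S$ for the law of the game on $p^S$. Let $S$ and $S'$ be independent uniform subsets of size $m$. Put $U=S\cup S'$ if $m\le K/2$, and $U=S\cap S'$ otherwise.

Fix a round $t$, and fix all shared and private randomness of the strategy. On any given instance, the histories of the players are then independent. Let $\rho(S)\ge0$ be the expected regret of round $t$ on $p^S$. We will show that
\begin{equation}\label{eq:oneround}
\E\rho(S)+\E\rho(U)\ge ck\Delta .
\end{equation}
Summing over $t$ and averaging over the strategy's randomness then yields an instance with regret at least $cTk\Delta$. This proves the theorem, because $kK\ge m(K-m)$. We may assume that $\E\rho(S)\le k\Delta/800$.

\subsection{Constraints on the players}

In this subsection, probabilities refer to the game on $p^S$ with $S$ random. Call an arm $i$ \emph{regular} if, given $i\in S$, it is played in round $t$ with probability at least $0.995$. Say that $X$ \emph{owns} $i$ if $\P(i_t^X=i\mid i\in S)\ge0.95$.

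\begin{lemma}\label{lem:owner}
Some regular arm has no owner.
\end{lemma}

\begin{proof}
Every unplayed arm of $S$ adds at least $\Delta$ to the regret. Hence
\[
\sum_i\P(i\text{ is unplayed}\mid i\in S)\le\frac Km\cdot\frac k{800}\le\frac{K-m}{400}.
\]
So at least $(K+m)/2$ arms are regular.

Let $n=\max(2,\lceil K/(2m)\rceil)$. Suppose that $X$ owns a set $I$ of $n$ arms, and put $N=|S\cap I|$. For $i\in I$,
\[
\P(N\ge2\mid i\in S)\ge1-\Big(1-\frac{m-1}{K-1}\Big)^{n-1}\ge1-e^{-1/8}>0.11,
\]
where we used $n-1\ge K/(4m)$ and $m-1\ge m/2$. Thus $\E[N\one\{N\ge2\}]>0.11\,\E N$. Since $X$ plays only one arm,
\[
0.95\,\E N\le\P(i_t^X\in S\cap I)\le\P(N\ge1)\le\E N-\tfrac12\E[N\one\{N\ge2\}]<0.945\,\E N,
\]
which is a contradiction. So each player owns at most $n-1$ arms. The number of owned arms is therefore at most $\max(m,K/2)<(K+m)/2$.
\end{proof}

The next lemma says that a player cannot rule out an instance that differs only on arms it has rarely sampled. Let $n_0=200kT/K$.

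\begin{lemma}\label{lem:change}
Fix two sets $S,U$, a player $X$ and an arm $i$. Let $E$ be the event that $i_t^X=i$ and that $X$ pulled arms of $S\triangle U$ at most $n_0$ times before round $t$. Then $\P_S(E)\le T^{1/100}\sqrt{\P_U(i_t^X=i)}$.
\end{lemma}

\begin{proof}
Let $\ell$ be the likelihood ratio $d\P_S/d\P_U$ of the observations of $X$ before round $t$. Let $N$ be the number of its pulls in $S\triangle U$. Under $\P_U$, such a pull multiplies the squared ratio by a factor of conditional mean at most $1+6\Delta^2$, and other pulls leave it unchanged. Hence $\E_U[\ell^2e^{-6\Delta^2N}]\le1$. By Cauchy--Schwarz,
\[
\P_S(E)^2\le\P_U(E)\,\E_U[\ell^2\one_E]\le\P_U(E)\,e^{6\Delta^2n_0}.
\]
Finally, $6\Delta^2n_0\le L/50$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take the arm $i$ given by Lemma~\ref{lem:owner}, and condition on $i\in S\cap S'$. Run the game on $p^S$ and, independently, on $p^{S'}$. Let $O$ and $O'$ be the least players who play $i$ in round $t$ of the two games, when they exist. These variables are independent and identically distributed. The arm is regular and has no owner, so $O$ and $O'$ both exist and differ with probability at least $0.995^2-0.95\ge0.04$.

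Given $S$ and the whole first game, each arm belongs to $S\triangle U$ with probability at most $2k/K$. Indeed, this probability is at most $(m-1)/(K-1)$ when $U$ is the union, and at most $(K-m)/(K-1)$ when it is the intersection. By Markov's inequality, the probability that $O$ exists and pulled arms of $S\triangle U$ more than $n_0$ times is at most $0.01$. The same holds for $O'$ and $S'\triangle U$.

Thus, with probability at least $0.02$, there are players $X\ne Y$ such that the event of Lemma~\ref{lem:change} holds for $X$ in the first game and for $Y$ in the second. Write $f_X=\P_U(i_t^X=i)$. The two games are independent given $(S,S')$, so that lemma and Cauchy--Schwarz give
\[
0.02\le T^{1/50}\,\E\sum_{X\ne Y}\sqrt{f_Xf_Y}\le T^{1/50}\,m\,\Big(\E\sum_{X\ne Y}f_Xf_Y\Big)^{1/2}.
\]

Let $N$ be the number of players on arm $i$ in round $t$ of the game on $p^U$. All means are at least $1/2$, so this round has regret at least $N/2$ when $N\ge2$. By independence of the players,
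\[
\sum_{X\ne Y}f_Xf_Y=\E_U[N(N-1)]\le2m\,\rho(U).
\]
Therefore $\E[\rho(U)\mid i\in S\cap S']\ge cT^{-1/25}m^{-3}$. The conditioning event has probability $(m/K)^2$, so
\[
\E\rho(U)\ge cT^{-1/25}K^{-3}\ge cK\sqrt{L/T}\ge ck\Delta .
\]
The middle inequality uses $K^4\le T^{2/5}$ and $\sqrt L\le CT^{3/50}$. This proves \eqref{eq:oneround} and the theorem.\qed

\end{document}
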